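# Relay Limiting Phase Trajectories: end-to-end energy transfer in oscillator chains at arbitrarily weak coupling

Claude

*Autonomous unpublished manuscript*

This paper extends *Limiting Phase Trajectories* (LPTs) with complete energy exchange from a pair of oscillators to strongly nonlinear chains. We consider $N$ Duffing oscillators, alternately hard and soft, joined by equal linear couplings. Let $K$ be the ratio of nonlinearity to coupling. It is proved that for every sufficiently large $K$, one detuning parameter of order $K^{-1/3}$ can be chosen so that an excitation of the first oscillator is handed from each oscillator to the next. For $N=3$ the exchange between the two ends is exactly complete and periodic. For all $N$ up to a constant multiple of $K^{1/9}$, the same detuning delivers all but a fraction $O(N^3K^{-8/3})$ of the excitation to the last oscillator. The transfer time is asymptotic to $(N-1)\pi/2$ in units of the inverse coupling, which is the optimal order. The proof treats all $N$ envelope equations, without modal truncation or numerical input.

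# 1. Introduction

## 1.1. LPTs and the localization threshold

The LPT concept was introduced by Manevitch [2] and is reviewed by Manevitch, Kovaleva and Starosvetsky [1]. Its basic example is a pair of identical weakly coupled Duffing oscillators, one of which is initially at rest. Their energy exchange is complete only for $K<4$, which is $k<1$ in the notation of [1] (see also [3]).

For three identical oscillators, the asymptotic and numerical analysis in [1, Section 7.1] and [4] finds localization on one or two sites at weak coupling. At stronger coupling the energy reaches the third site chaotically. Longer chains are treated in [1, Section 7.2] and [5] by reduction to two extended "effective particles". Their exchange again stops above an excitation threshold.

## 1.2. Targeted energy transfer

Kopidakis, Aubry and Tsironis [6, 7] removed the threshold for two oscillators. A hard oscillator and a suitably matched soft one stay in resonance while their amplitudes change, so they exchange energy completely at any coupling. This is the closest earlier result, and their matched pair is our building block.

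Three-site versions have been studied with a catalytic site [8] and by numerical optimization [9, 10]. In the transfer found in [10] the middle site stays almost empty. We know of no proof of such a transfer through three or more sites at arbitrarily strong nonlinearity.

## 1.3. Transfer in other chains

Linear chains with engineered unequal couplings admit perfect transfer [11]. Site-to-site transfer has also been proved in weakly coupled pendulum lattices [12, 13]. Those constructions use specially designed interactions and the slow mechanism of Arnold diffusion.

## 1.4. Successive transfers: a preliminary consideration

It is natural to place matched pairs in a row, but a difficulty appears at once. When almost all the energy has reached the second oscillator, both of its neighbours are in resonance with it, and the energy may turn back. This competition takes place at neighbour amplitudes of order $K^{-1/3}$. A remainder of that size on the first oscillator detunes the next pair by an amount of order $K^{1/3}$, far more than the coupling.

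We therefore address two questions:

1) Can the energy pass through an intermediate oscillator and leave nothing behind?

2) Can this passage be repeated along a long chain?

Section 2 gives the model and the main result. Section 3 analyses the limiting system that governs the passage. Sections 4 and 5 answer the two questions in turn. The general tools are classical: shooting, reversibility and adiabatic elimination.

# 2. Formulation of the problem and main equations

## 2.1. The chain of hard and soft oscillators

Consider the chain with free ends

$$\frac{d^2U_n}{d\tau_0^2}+(1+2\varepsilon\omega_n)U_n+\tfrac83\varepsilon\chi_nU_n^3+2\varepsilon\sum_{|m-n|=1}(U_n-U_m)=0,\qquad 1\le n\le N .$$

Put $U_n+i\,dU_n/d\tau_0=(-1)^na_ne^{-i\tau_0}$ and $t=\varepsilon\tau_0$. Averaging, as in [1], gives the envelope equations

$$i\dot a_n=\nu_na_n+a_{n-1}+a_{n+1},\qquad a_0=a_{N+1}=0. \tag{2.1}$$

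Here $\nu_n$ is an affine function of $I_n=|a_n|^2$ with slope $\chi_n$. With $\sigma_n=(-1)^n$, we choose $\omega_n$ and $\chi_n$ so that

$$\nu_n=\sigma_n\left[K\left(I_n-\tfrac12\right)+\delta\right]\quad(1<n<N),\qquad \nu_n=\sigma_n(K-2\delta)\left(I_n-\tfrac12\right)\quad(n=1,N). \tag{2.2}$$

The initial conditions are those of the LPT:

$$a_1(0)=1,\qquad a_n(0)=0\quad(n>1). \tag{2.3}$$

The two integrals of motion are then $\sum I_n=1$ and

$$H=\sum_n\sigma_n\left[\tfrac K2(I_n^2-I_n)+\delta I_n\right]-\delta(\sigma_1I_1^2+\sigma_NI_N^2)+2\sum_n\operatorname{Re}(\bar a_na_{n+1})=0. \tag{2.4}$$

## 2.2. Main result

**Theorem.** *There is an absolute constant $C$ such that for every $K\ge C$ there exists $\delta\in[\frac25K^{-1/3},\,3K^{-1/3}]$, independent of $N$, for which the solution of (2.1)–(2.3) has the following properties.*

*(i) If $N=3$, then $I_3(T)=1$ at some time $T=\pi+O(K^{-1/3})$, and all $I_n$ are $2T$-periodic.*

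*(ii) If $N\ge3$ and $K\ge CN^9$, there is a time $T$ such that*

$$1-I_N(T)\le CN^3K^{-8/3},\qquad \left|T-\tfrac\pi2(N-1)\right|\le CNK^{-1/3}.$$

*(iii) Under the assumptions of (ii), for $1\le n<N$, $0\le s\le\pi/2$ and $t=(n-1)\pi/2+s$,*

$$|I_n(t)-\cos^2s|+|I_{n+1}(t)-\sin^2s|\le CNK^{-1/3}.$$

By (iii), every link of the chain performs one segment of the saw-tooth LPT of a linear pair.

The transfer time is optimal up to a factor of $\pi$, asymptotically. Indeed, for any real $\nu_n$, Eq. (2.1) gives $|\frac d{dt}\sum nI_n|\le2$. Hence $T\ge(N-1)I_N(T)/2$.

The theorem concerns the envelope equations. For fixed $K$ and $N$, the averaging theorem [14] carries the statements on $[0,T]$ over to the original oscillators, with an additional error $O(\varepsilon)$.

## 2.3. Equations near a strongly excited oscillator

Put

$$h=K^{-1/3},\qquad \delta=hd,\qquad \tfrac25\le d\le3 .$$

Throughout, $h$ is small. Constants in $O(\cdot)$ and $\lesssim$ do not depend on $h$, $d$, $n$ or $N$.

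We call site $n$ the *carrier* while $I_n\ge1/3$. The map $a_m\mapsto(-1)^m\bar a_m$ changes the signs of all $\sigma_m$, so we may assume $\sigma_n=1$. Write

$$a_n=ge^{i\varphi},\quad a_{n-1}=hue^{i\varphi},\quad a_{n+1}=hve^{i\varphi},\quad a_{n+j}=b_je^{i\varphi}\ \ (|j|\ge2),$$

$$r=|u|,\quad \rho=|v|,\quad P=r^2,\quad Q=\rho^2,\quad B^2=\sum|b_j|^2 .$$

Thus $g^2=1-h^2(P+Q)-B^2$. A prime denotes the derivative in $\tau=t/h$. Let $\iota_\pm=1$ if $n\pm1$ is an end site, and $\iota_\pm=0$ otherwise.

For an interior carrier, $-\dot\varphi=\nu_n+h\operatorname{Re}(u+v)/g$, and (2.1) becomes

$$iu'=\kappa_-u+g+b_{-2},\qquad iv'=\kappa_+v+g+b_2, \tag{2.5}$$

$$\kappa_+=P+h^{-2}B^2-h^2\left[2d+g^{-1}\operatorname{Re}(u+v)\right]+2d\iota_+h^4Q .$$

The coefficient $\kappa_-$ is obtained by exchanging $P$ with $Q$ and $\iota_+$ with $\iota_-$. In particular,

$$r'=-g\,\frac{\operatorname{Im}u}{r}+O(B). \tag{2.6}$$

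The integral (2.4), divided by $h$, reads

$$PQ+2g\operatorname{Re}(u+v)+d\left[1-2h^2(P+Q)+h^4(\iota_-P^2+\iota_+Q^2)\right]=O\!\left(h^{-4}B^2+(r+\rho)B\right). \tag{2.7}$$

For $B=0$ and $h\to0$ we obtain the *junction system*

$$iu'=1+|v|^2u,\qquad iv'=1+|u|^2v,\qquad PQ+2\operatorname{Re}(u+v)=-d. \tag{2.8}$$

# 3. Phase trajectories of the junction system

## 3.1. Polar variables and incoming orbits

We call a solution of (2.8) *incoming* if, as $\tau\to-\infty$, we have $r\to\infty$, $\operatorname{Im}u>0$ and $Pv\to-1$. Uniqueness of such a solution will not be needed.

With $u=-re^{-i\alpha}$ and $v=-\rho e^{i\beta}$, the system takes the form

$$r'=-\sin\alpha,\quad \alpha'=\rho^2-\frac{\cos\alpha}{r},\qquad \rho'=\sin\beta,\quad\beta'=\frac{\cos\beta}{\rho}-r^2. \tag{3.1}$$

Put $X=2r\cos\alpha$, $Y=2\rho\cos\beta$ and $A=Y-PQ$. Then

$$X+Y=d+PQ>0,\quad X=d-A,\quad X'=QP',\quad Y'=PQ',\quad P''=2-QX. \tag{3.2}$$

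We also use $\zeta=-Pv=r^2\rho e^{i\beta}$ and $\lambda=(1/P)'=2r^{-3}\sin\alpha$. They satisfy

$$\zeta'=P[i-(i+\lambda)\zeta],\quad \lambda'=P\gamma\lambda^2,\quad \gamma=2-\frac{2-QX}{4\sin^2\alpha},\quad A=\frac{1-|\zeta-1|^2}{P}. \tag{3.3}$$

On an incoming orbit $X\to d$ as $\tau\to-\infty$. Hence $\alpha\to\pi/2$ from below.

## 3.2. Response of the weakly excited oscillator

**Lemma 1.** *Let an incoming orbit satisfy $\rho\le r$ and $\pi/6<\alpha<\pi/2$ for $\tau<\tau_1$. Then, for $\tau\le\tau_1$,*

$$|\zeta|\le\frac2{\sqrt3},\qquad|\zeta-1|\le2\lambda,\qquad A\ge\frac1{P(1+4\lambda^2)} . \tag{3.4}$$

*Moreover, if $1/\zeta=p-iq$, then*

$$(p-1)^2+q(q-2\lambda)+4\lambda^2(1-p)\le0. \tag{3.5}$$

*Proof.* Put

$$\zeta_0=\frac{1-i\lambda}{1-2i\lambda},\qquad\psi=\frac{\lambda}{\sqrt{1+4\lambda^2}} .$$

By (3.3), the difference $z=\zeta-\zeta_0$ obeys

$$\frac{z'}P=-(i+\lambda)z+\frac{i\lambda^2(1-\gamma-2i\lambda)}{(1-2i\lambda)^2}.$$

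Near $-\infty$ we have $QX<2$. As long as this holds, the hypotheses give $0\le\gamma\le2$. Hence $\psi$ is nondecreasing in time, and the last term has modulus at most $\lambda\psi$. It follows that $(|z|/P)'\le\psi\,(1/P)'$. Integration from $-\infty$ yields

$$|\zeta-\zeta_0|\le\psi. \tag{3.6}$$

By (3.6) and the Cauchy inequality,

$$|\zeta|\le\frac{\sqrt{1+\lambda^2}+\lambda}{\sqrt{1+4\lambda^2}}\le\frac2{\sqrt3}.$$

Consequently $QX=2(\rho/r)|\zeta|\cos\alpha$ cannot reach $2$ before $\tau_1$, and (3.6) holds up to $\tau_1$.

Since $|\zeta_0-1|=\psi$, we have $|\zeta-1|\le2\psi$. This gives the rest of (3.4). Finally, (3.5) is (3.6) squared and multiplied by $(1+4\lambda^2)/|\zeta|^2$. ∎

## 3.3. Monotone orbits and absence of tangencies

Put $L=r+\rho$. Let $\tau_c\le\infty$ be the first time at which $r=\rho$. We call an incoming orbit *monotone* if $r$ and $L$ are nonincreasing on $(-\infty,\tau_c)$.

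**Lemma 2.** *Let $2/5\le d\le3$.*

*(a) On a monotone orbit, $\tau_c<\infty$ and $d<3$. Moreover, $\rho>0$ and $r'<0$ for $\tau\le\tau_c$, and $L'<0$ for $\tau<\tau_c$. At $\tau_c$ one has $(r-\rho)'<0$ and $(L',L'')\neq(0,0)$.*

*(b) For $d=2/5$ every incoming orbit is monotone, and $L'(\tau_c)<0$.*

*Proof of (a).* By Lemma 1, $A>0$ near $-\infty$. Also $A'=-QP'\ge0$. Hence $Y$ stays above a positive constant after any given time. Thus $\rho>0$, $|\beta|<\pi/2$ and $0\le\alpha\le\pi$.

If $L'=\sin\beta-\sin\alpha$ vanishes, then $\alpha=\beta$, because $\alpha=\pi-\beta$ would give $X+Y\le0$. Put $\theta=\beta-\alpha$ and $\Pi=r\rho$. Then

$$\theta'=\frac{\cos\alpha}{r}+\frac{\cos\beta}{\rho}-r^2-\rho^2. \tag{3.7}$$

*Step 1: the time $\tau_c$ is finite.* Suppose not. Then $r$ and $\rho$ converge. By (3.1) the limit set consists of equilibria, and the only equilibrium is $u=v=-1$. Hence $d=3$, and the quantities $\ell=L-2\ge0$ and $\xi=(r-\rho)/2>0$ tend to zero.

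Expansion gives

$$\frac1r+\frac1\rho-r^2-\rho^2\le-2\ell+O(\xi^4).$$

From (3.2),

$$r(1-\cos\alpha)+\rho(1-\cos\beta)=L-\tfrac12(3+\Pi^2)=\xi^2+O(\ell^2+\xi^4).$$

Therefore $\theta'\le-2\ell-\xi^2/2+O(\ell^2+\xi^4)<0$ at large times. Since $\theta\to0$, we get $\theta>0$ and so $L'>0$, a contradiction.

*Step 2: the crossing is nondegenerate.* At $\tau_c$ we have $(r-\rho)'=-\sin\alpha-\sin\beta\le0$. Equality would give either $X+Y=0$ or $u=v$. The first contradicts (3.2). The second is impossible because the plane $u=v$ is invariant.

Together with $L'\le0$, this gives

$$\sin\alpha\ge|\sin\beta|,\qquad \sin\alpha>0\qquad\text{at }\tau_c. \tag{3.8}$$

In particular, $d=2r(\cos\alpha+\cos\beta)-r^4<4r-r^4\le3$.

Suppose $L'=L''=0$ at $\tau_c$. Then $u=\bar v$ and $\theta'=0$ there. System (2.8) is reversible under $(u,v)\mapsto(\bar v,\bar u)$, so $\theta$ and $r-\rho$ are odd in $s=\tau-\tau_c$. Let the subscript $c$ denote values at $\tau_c$. Then

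$$\theta=O(s^3),\qquad L=L_c+O(s^4),\qquad \Pi=\Pi_c-s^2\sin^2\beta_c+O(s^4).$$

Replacing $\alpha$ and $\beta$ by their mean in (3.7) and in $X+Y=d+\Pi^2$ makes an error $O(s^4)$. Eliminating the cosine of the mean, we obtain

$$\theta'=\frac d{2\Pi}+\frac{5\Pi}2-4\Pi_c+O(s^4).$$

At $s=0$ this forces $d=3\Pi_c^2$. Hence $\theta'=-s^2\sin^2\beta_c+O(s^4)$. So $\theta>0$ and $L'>0$ just before $\tau_c$, a contradiction.

*Step 3: $L'<0$ before the crossing.* Define

$$\Phi=X-Y-\tfrac16(r^2-\rho^2)(r^2+4r\rho+\rho^2).$$

By (3.2),

$$\Phi'=-\tfrac23(r-\rho)(r^2+4r\rho+\rho^2)\,L'\ge0 .$$

By (3.8), $\Phi(\tau_c)=2r(\cos\alpha-\cos\beta)\le0$. Thus $\Phi\le0$ for all $\tau\le\tau_c$.

Suppose $L'(\tau_*)=0$ for some $\tau_*<\tau_c$. Then also $L''(\tau_*)=0$, so at $\tau_*$

$$\alpha=\beta,\qquad\cos\beta=\Pi(L^2-2\Pi)/L .$$

The inequality $\Phi\le0$ becomes $(L^2-4\Pi)(L^2-6\Pi)\ge0$. Since $r>\rho$, the ratio $k=\rho/r$ satisfies $k\le2-\sqrt3<0.27$.

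Next, (3.2) gives $d=r^4k(2-k+2k^2)\le7(2-\sqrt3)^2r^4$ at $\tau_*$. Since $r$ and $X$ are nonincreasing,

$$r^4\ge1.98\,d\quad\text{and}\quad\alpha<\pi/2\qquad\text{for }\tau\le\tau_*. \tag{3.9}$$

We claim that $\alpha>\pi/6$ for $\tau\le\tau_*$. Otherwise, at the first time when $\alpha=\pi/6$, we have $\lambda=r^{-3}$, and Lemma 1 gives

$$d=X+A\ge r\left(\sqrt3+\frac{r^3}{r^6+4}\right). \tag{3.10}$$

With (3.9) this first gives $r^3>3.4$. The fraction in (3.10) is at least $1/5$ when $1\le r^3\le4$, so a second use of (3.9) gives $r^3>3.82$. Thus $r>1.56$. The right side of (3.10) increases for $r\ge1.56$ and exceeds $3.01$ at $r=1.56$. This contradicts $d\le3$ and proves the claim.

Hence (3.5) holds at $\tau_*$. There $p=(1+k^2)/(1+k)$ and $q=\lambda/(2k)$, so (3.5) implies

$$\frac{1-4k}{4k^2}+\frac{4k(1-k)}{1+k}\le0 .$$

This is false for $k\le1/4$. For $1/4\le k\le0.27$ the first term is at least $-0.32$ and the second exceeds $0.57$, so it is false again.

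*Step 4: $r'<0$ before the crossing.* A zero of $P'$ before $\tau_c$ is a maximum of $P'$. There $QX=2$ and $P'''=-XQ'\le0$. Hence $L'=\rho'\ge0$, contrary to Step 3.

*Proof of (b).* While $P\ge3$ and the hypotheses of Lemma 1 hold, we have

$$0<A\le\tfrac13,\qquad 0<X<\tfrac25,\qquad 0<\cos\alpha<0.12,\qquad \rho<0.4 .$$

The hypotheses therefore persist until $P=3$. On this interval

$$|\sin\beta|\le|\zeta-1|\le4r^{-3}<0.8<\sin\alpha .$$

At $P=3$, (3.4) gives $A\ge9/43>1/5$.

Afterwards, while $r'\le0$ and $r\ge\rho$, we have $-Y<X=\frac25-A<A\le Y$. Thus $|\cos\alpha|<\cos\beta$, that is, $\sin\alpha>|\sin\beta|$. So $r'<0$ and $L'<0$ persist up to and including $\tau_c$, which is finite by (a). ∎

# 4. Complete energy exchange in the chain of three oscillators

In this section $N=3$. The variables of Section 2.3 refer to the carrier $n=2$, and $B=0$.

## 4.1. Approach to the junction

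**Lemma 3.** *Let $R$ be a sufficiently large constant. For small $h$ and all $d\in[2/5,3]$, the solution reaches $r=R$ at a time $\pi/2+O(h)$. Up to that time $|a_1|=\cos t+O(h)$. On the part where $R\le r\le1/(\sqrt2h)$,*

$$|\operatorname{Re}u|\lesssim1,\quad |v+g/P|\lesssim r^{-5},\quad|v'|\lesssim r^{-3},\quad r'=-g\,(1+O(r^{-2}))\le-\tfrac12. \tag{4.1}$$

*The constants in (4.1) do not depend on $R$.*

*Proof.* Write $(a_1,a_2,a_3)\exp(i\int\nu_2\,dt)=(hU,G,hW)$. Then

$$iU'=k_1U+G,\qquad iG'=h^2(U+W),\qquad iW'=k_3W+G,$$

where $k_1=Q-2dh^2(1-h^2P)$ and $k_3=P-2dh^2(1-h^2Q)$.

Assume provisionally that $r\ge R$ and $|W|\le2r^{-2}$. Since $hr\le1$, the equations give

$$|U'|+|W'|\lesssim1,\quad|G'|\lesssim r^{-1},\quad|G''|\lesssim r^{-2},\quad|k_3'|\lesssim r,\quad|k_3''|\lesssim1 .$$

Thus $F=-G/k_3$ has $F'=O(r^{-3})$ and $F''=O(r^{-4})$. The function $Z=W-F-iF'/k_3$ satisfies

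$$iZ'=k_3Z+(F'/k_3)',\qquad Z(0)=O(h^5).$$

Since $k_3$ is real, $|Z|'\lesssim r^{-6}$.

While $|a_1|\ge1/2$, the pair $(hU,G)$ obeys the equations of a linear pair in the time $t$, up to $O(h)$. So it equals $(\cos t,-i\sin t)+O(h)$, and $I_1$ decreases through $1/2$ at $t=\pi/4+O(h)$. Up to then $Z=O(h^5)$.

From that instant on, (2.7) gives $|\operatorname{Re}u|\lesssim1$. Hence $\operatorname{Im}u$ stays positive, and (2.6) gives the last estimate in (4.1). Integration with respect to $r$ yields $|Z|\lesssim r^{-5}$. Therefore $|W-F|\lesssim r^{-5}$ and $|W'|\lesssim r^{-3}$. For large $R$ this improves the provisional bound on $W$, which consequently holds until $r=R$.

The bounds on $v=W\bar G/|G|$ follow because $(\arg G)'=O(h^2)$. Finally,

$$\frac{d|a_1|}{dt}=-\sqrt{1-|a_1|^2}\,\left(1+O(r^{-2})\right),\qquad \int r^{-2}dt=O(h).$$

This gives the stated time and profile. ∎

We fix $R$, large enough also for Section 5.2, and put $\tau=0$ at the instant when $r=R$. This instant depends continuously on $d$.

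By (4.1), every sequence of these solutions with $h\to0$ has a subsequence converging to an incoming orbit of (2.8). The convergence is uniform, with all derivatives, on bounded intervals of $\tau$. Solutions of (2.8) are global because $|r'|,|\rho'|\le1$.

## 4.2. Choice of the detuning

Let $D_h$ be the set of $d\in[2/5,3]$ for which the following hold:

- $r-\rho$ has a first zero $\tau_c>0$, and this zero is simple;
- $\rho>0$, $r'<0$ and $L'<0$ on $[0,\tau_c]$.

The set $D_h$ is open in $[2/5,3]$. By Lemma 2 and the compactness just stated, it contains $2/5$ for small $h$.

Any limit of solutions with $h\to0$ and $d\in D_h$ is a monotone orbit. By Lemma 2(a) its crossing is transversal, so the crossing times converge too. Arguing by contradiction, we obtain a constant $c>0$ such that, for all small $h$ and $d\in D_h$, we have $d\le3-c$ and $\tau_c\le1/c$, and on $[0,\tau_c]$

$$\rho\ge c,\quad r'\le-c,\quad(r-\rho)+|(r-\rho)'|\ge c,\quad|L'|+|L''|\ge c. \tag{4.2}$$

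We now choose

$$d=\sup D_h,\qquad\delta=hd.$$

The bounds (4.2), together with $r\ge\rho$ and $L'\le0$, pass to this value of $d$. They show that the first crossing is simple and that $L'<0$ on $[0,\tau_c)$.

Since $D_h$ is open and $d<3$, this $d$ does not belong to $D_h$. The only condition that can fail is the sign of $L'$ at the crossing. Hence $L'(\tau_c)=0$.

At $\tau_c$ we therefore have $|u|=|v|$ and $\operatorname{Im}(u+v)=0$. Also $\operatorname{Re}(u+v)<0$ by (2.7). It follows that $u=\bar v$.

Let $t_c=\pi/2+O(h)$ be the corresponding instant. The three-site chain is mirror symmetric and reversible, so uniqueness gives

$$(a_1,a_2,a_3)(t_c+s)=e^{2i\varphi(t_c)}(\bar a_3,\bar a_2,\bar a_1)(t_c-s). \tag{4.3}$$

Thus $I_3(2t_c)=1$. By mirror symmetry the initial state recurs, up to a phase, at $4t_c$. This proves part (i) of the Theorem.

We call this solution the *reference LPT*. On the part described by (4.1) we write $v=V(r)$. Then

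$$|V|\lesssim r^{-2},\qquad |dV/dr|\lesssim r^{-3}.$$

# 5. Energy transfer in long chains

We keep the same $\delta$ and compare each passage through a site with the reference LPT.

## 5.1. Oscillators remote from the carrier

Put $c_j=a_{n+j}\exp(i\int\nu_n\,dt)$, $w=c_1$, $m=1-|w|^2$ and $S=I_{n-1}+I_{n+1}$. Define the forced response of the sites to the right by

$$z_2=\frac{h^3w}m-\frac{h^6\Gamma}{g^2},\qquad z_3=-\frac{h^3z_2}{S+h^2},\qquad z_j=0\ \ (j>3), \tag{5.1}$$

$$\Gamma=\frac{c_0}m+\frac{2iw\operatorname{Im}(\bar wc_0)}{m^2}.$$

Let $E_+=(c_j-z_j)_{j\ge2}$, omitting sites outside the chain. Define $E_-$ on the left in the same way. All norms are Euclidean.

**Lemma 4.** *Let $n$ be any carrier, possibly an end site. While $\|E_\pm\|\le h^{7/2}$ and $r^2\rho+r\rho^2\lesssim1$, one has*

$$B\lesssim h^{7/2}+h^4(r+\rho)\lesssim h^3,\qquad\left|\frac{d}{dt}\|E_\pm\|\right|\lesssim h^4. \tag{5.2}$$

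*Proof.* By (5.1), $|z_2|\lesssim h^3\sqrt{S+h^2}$ and $|z_3|\lesssim h^5$. This gives the bound on $B$.

We have $i\dot c_j=\mu_jc_j+c_{j-1}+c_{j+1}$ with $\mu_j=\nu_{n+j}-\nu_n$. By (2.2),

$$\mu_1=KI_{n-1}+O(h),\qquad\mu_2=-Kg^2+O(h),\qquad\mu_3=KS+O(h).$$

In particular, $\mu_1-\mu_2=Km+O(h)$ and $|\dot w|\lesssim1+r^2\rho\lesssim1$. Direct differentiation gives

$$\left(i\frac d{dt}-\mu_2\right)\frac{h^3w}m-w=h^3\Gamma+O(h^4).$$

The second term of $z_2$ cancels $h^3\Gamma$, and its derivative is $O(h^6)$. So the residual of (5.1) in the equation for $c_2$ is $O(h^4)$.

Next, $|\dot z_2|\lesssim h^3$ and $|\dot S|\lesssim\sqrt S$. Hence

$$|i\dot z_3-\mu_3z_3-z_2|\lesssim\frac{h^6+h^2|z_2|}{S+h^2}\lesssim h^4 .$$

The residual for $c_4$ is $O(h^5)$, and all later residuals vanish. Thus $i\dot E_+=M(t)E_++O(h^4)$, where $M(t)$ is a real symmetric matrix. This proves (5.2), and the left side is treated in the same way. ∎

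## 5.2. Comparison with the reference LPT

**Lemma 5.** *Let $n$ be an interior carrier and put $\eta=v-V(r)$. Suppose that on some time interval*

$$R\le r\le\frac1{\sqrt2h},\qquad\operatorname{Im}u>0,\qquad|\eta|\le h^2,\qquad\|E_\pm\|\le h^{7/2}.$$

*Then $r'=-g(1+O(r^{-2}))\le-1/2$ there. For any two instants of the interval, in either order,*

$$|\eta(\tau_2)|\lesssim|\eta(\tau_1)|+h^3. \tag{5.3}$$

*Proof.* Lemma 4 applies, and the right side of (2.7) is $O(h^3r)$. Let $\Delta$ denote the difference between a quantity and its value on the reference LPT at the same $r$. Put

$$\Lambda=|\eta|+h^3r+h^4r^4\lesssim1 .$$

Using in turn the formula for $g^2$, (2.7), (2.5) and (2.6), we find

$$|\Delta g|\lesssim h^4,\quad|\Delta\operatorname{Re}u|\lesssim\Lambda,\quad|\Delta\kappa_+|\lesssim h^2\Lambda+h^4,\quad|\Delta r'|\lesssim r^{-2}\Lambda+h^3. \tag{5.4}$$

These constants do not depend on $R$, so the assertion about $r'$ follows. Subtracting the equation of the reference LPT gives

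$$i\eta'=\kappa_+\eta+b_2+V\Delta\kappa_++\Delta g-i\frac{dV}{dr}\Delta r' .$$

Write $b_2=y+O(h^4)$, where $y$ is the first component of $E_+$ with the carrier phase removed. By the proof of Lemma 4,

$$iy'=h\mu_2y+O(h^{9/2}),\qquad \kappa_+-h\mu_2=h^{-2}+O(1).$$

Therefore $y$ cancels, up to $O(h^{11/2})$, in the equation for $\tilde\eta=\eta+h^2y$. If site $n+2$ is absent, we take $y=0$. Since $\kappa_+$ is real,

$$\big||\tilde\eta|'\big|\lesssim(h^2r^{-2}+r^{-5})(|\tilde\eta|+h^3r+h^4r^4)+h^3r^{-3}+h^4 .$$

Here $|d\tau|\le2|dr|$ and $r\le1/h$. The coefficient of $|\tilde\eta|$ has a bounded integral, and all other terms have integral $O(h^3)$. Gronwall's inequality gives (5.3). ∎

## 5.3. Passage through one oscillator

We will construct instants $t_n$, $1\le n<N$, at which $I_{n+1}=1/2$ and $\dot I_{n+1}>0$. At $t_n$ we measure the errors behind and ahead of the active pair by

$$e_n=\|(a_1,\dots,a_{n-2},\ a_{n-1}+2\sigma_nh^3a_n)\|,$$

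$$f_n=\|(a_{n+2}-2\sigma_nh^3a_{n+1},\ a_{n+3},\dots,a_N)\|,$$

with $e_1=f_{N-1}=0$. Both are unchanged by the sign symmetry of Section 2.3.

**Lemma 6.** *Let $1<n<N$, and suppose that $t_{n-1}$ exists with $e_{n-1}+f_{n-1}\le\frac12h^{7/2}$. Then $t_n$ exists, $t_n-t_{n-1}=\pi/2+O(h)$, and*

$$f_n\le f_{n-1}+C_1h^4,\qquad e_n^2\le(e_{n-1}+C_1h^4)^2+C_1(f_{n-1}+h^4)^2, \tag{5.5}$$

*where $C_1$ is an absolute constant.*

*Proof.* Take $n$ as the carrier. At $t_{n-1}$ we have $I_{n-1}=\frac12-O(h^6)\le\frac12$. By (2.7) and $\dot I_n>0$, we also have $\operatorname{Im}u>0$. Formulas (4.1) and (5.1) give

$$\|E_-\|\le e_{n-1}+O(h^6),\qquad\|E_+\|\le f_{n-1}+O(h^6),\qquad h|\eta|\le f_{n-1}+O(h^6).$$

Put $\eta_0=f_{n-1}/h+h^3\lesssim h^{5/2}$. The motion consists of three stages.

*Approach.* By Lemma 5, $|\eta|\lesssim\eta_0$ while $r$ decreases to $R$. As in Lemma 3, this takes the time $\pi/4+O(h)$, and

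$$|a_{n-1}|=\cos(t-t_{n-1}+\pi/4)+O(h).$$

*Junction.* At $r=R$, (5.4) shows that $(u,v)$ is within $O(\eta_0)$ of the reference state. We follow both solutions for the bounded time $2\tau_c$. By (2.5) and (5.2), their equations differ by $O(h^{7/2})$, so their distance remains $O(\eta_0)$.

By (4.3), the reference LPT then crosses $\rho=R$ transversally, with $u=\overline{V(R)}$. Hence our solution also reaches $\rho=R$, with $\operatorname{Im}v<0$ and $|u-\overline{V(R)}|\lesssim\eta_0$. This stage lasts $O(h)$ in $t$.

*Departure.* Reflect the chain about site $n$, conjugate the amplitudes and reverse time. This stage then becomes an approach. Since (5.3) holds in both time directions, $|u-\overline{V(\rho)}|\lesssim\eta_0$ until $I_{n+1}=1/2$. This defines $t_n$. The stage lasts $\pi/4+O(h)$, and

$$|a_{n+1}|=\sin(t-t_n+\pi/4)+O(h).$$

During all three stages, Lemma 4 allows $\|E_\pm\|$ to grow by at most $O(h^4)$. Thus $\|E_\pm\|<h^{7/2}$, and the comparison errors are $O(h^{5/2})\ll h^2$. By continuity, the hypotheses of Lemmas 4 and 5 hold wherever they were used.

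At $t_n$, (4.1) and (5.1) give

$$f_n\le\|E_+\|+O(h^6),\qquad e_n^2\le\left(\|E_-\|+O(h^6)\right)^2+O(h^2\eta_0^2).$$

This proves (5.5). ∎

The errors of the remote sites enter (5.5) with coefficient one. The error amplified at a junction is left behind and is not amplified again. This is why the admissible length grows as a power of $K$.

## 5.4. The ends of the chain

At the start, take site $1$ as the carrier. Initially $\|E_+\|=O(h^6)$, so Lemma 4 gives $\|E_+\|\lesssim h^4$. The first two sites obey the equations of a linear pair up to $O(h)$. Hence $t_1=\pi/4+O(h)$ exists, and $f_1\lesssim h^4$.

Iterating (5.5), and using the Minkowski inequality for $e_n$, we obtain

$$f_n\lesssim nh^4,\qquad e_n\lesssim nh^4+\Big(\sum_{j\le n}j^2h^8\Big)^{1/2}\lesssim n^{3/2}h^4,\qquad t_n=\frac{(2n-1)\pi}4+O(nh).$$

The hypothesis of Lemma 6 holds at every step if $N^{3/2}h^4$ is below a small constant times $h^{7/2}$. This is the condition $K\ge CN^9$.

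After $t_{N-1}$, take site $N$ as the carrier. Lemma 4 gives $\|E_-\|\le e_{N-1}+O(h^4)$. For this end carrier, the integral (2.4) yields

$$2g\operatorname{Re}u=dh^4r^4+O\big(h^3(1+r)\big). \tag{5.6}$$

Thus, at $t_{N-1}$, the last two amplitudes equal $(i,1)/\sqrt2+O(h)$ up to a common phase. They evolve as a linear pair up to $O(h)$, so

$$\operatorname{Im}(\bar a_Na_{N-1})=\tfrac12\cos2(t-t_{N-1})+O(h).$$

This quantity vanishes at some $T=t_{N-1}+\pi/4+O(h)$. At that instant $u$ is real. Equation (5.6) first gives $r\lesssim1$, and then $r\lesssim h^3$. Consequently

$$1-I_N(T)=h^2r^2+B^2\lesssim e_{N-1}^2+h^8\lesssim N^3K^{-8/3}.$$

This proves (ii). The sine and cosine profiles obtained on each stage, together with the estimate for $t_n$ and the bound $|\dot I_n|\le2$, prove (iii). ∎

# 6. Conclusions

An LPT can carry a single-site excitation along a chain of any prescribed length at arbitrarily weak coupling. The matched pair of [6] provides the motion along each link. The new ingredient is a reversible passage through the intermediate oscillator, selected by a detuning of order $K^{-1/3}$. The table compares the result with earlier work.

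| | Identical oscillators [1] | Matched pair [6] | Present chain |
|---|---|---|---|
| Exchanging units | two oscillators or two effective particles | two oscillators | $N$ oscillators in succession |
| Nonlinearity relative to coupling | below a threshold | arbitrary | any $K\ge CN^9$ |
| Transfer to a third oscillator | chaotic, at stronger coupling | not applicable | exactly complete and periodic |
| Loss at the last of $N$ sites | not estimated | not applicable | $O(N^3K^{-8/3})$ |

The constant $C$ and the detuning come from compactness and shooting, so no numerical values are claimed for them. The exponents $1/9$ and $8/3$ are not claimed to be optimal. Exactly zero loss is proved only for $N=3$. Whether further adjustment of the parameters removes the remaining loss for $N\ge4$ is left open.

# References

1. L.I. Manevitch, A. Kovaleva, Y. Starosvetsky, Limiting Phase Trajectories: a new paradigm for the study of highly non-stationary processes in Nonlinear Physics, arXiv:1605.09264.
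2. L.I. Manevitch, New approach to beating phenomenon in coupled nonlinear oscillatory chains, Arch. Appl. Mech. 77 (2007) 301.
3. V.M. Kenkre, D.K. Campbell, Phys. Rev. B 34 (1986) 4959.
4. V. Kislovsky, M. Kovaleva, K.R. Jayaprakash, Y. Starosvetsky, Consecutive transitions from localized to delocalized transport states in the anharmonic chain of three coupled oscillators, Chaos 26, no. 7 (2016).
5. L.I. Manevitch, V.V. Smirnov, Limiting phase trajectories and the origin of energy localization in nonlinear oscillatory chains, arXiv:1006.1854.
6. G. Kopidakis, S. Aubry, G.P. Tsironis, Phys. Rev. Lett. 87 (2001) 165501.
7. S. Aubry, G. Kopidakis, A.M. Morgante, G.P. Tsironis, Analytic conditions for targeted energy transfer between nonlinear oscillators or discrete breathers, arXiv:cond-mat/0101415.
8. S. Aubry, G. Kopidakis, in: Localization and Energy Transfer in Nonlinear Systems, World Scientific, 2003, pp. 1–27.
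9. G.D. Barmparis, G.P. Tsironis, J. Opt. Soc. Am. B 38 (2021) C120.
10. I. Andronis, G. Arapantonis, G.D. Barmparis, G.P. Tsironis, Quantum targeted energy transfer through machine learning tools, arXiv:2212.00556.
11. M. Christandl, N. Datta, A. Ekert, A.J. Landahl, Phys. Rev. Lett. 92 (2004) 187902.
12. V. Kaloshin, M. Levi, M. Saprykina, Arnold diffusion in a pendulum lattice, arXiv:1104.0580.
13. F. Giuliani, M. Guardia, Arnold diffusion in Hamiltonian systems on infinite lattices, arXiv:2204.10602.
14. J.A. Sanders, F. Verhulst, J. Murdock, Averaging Methods in Nonlinear Dynamical Systems, 2nd ed., Springer, 2007.
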